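# A frequency domain nonparametric likelihood method for arbitrarily spaced spatial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the estimator that maximizes the Gaussian likelihood of one realization of a random field over all mixtures of a family of spectral kernels. It uses no frequency grid, bandwidth, block length or sieve. The main result is a finite sample inequality for the likelihood ratio, valid at arbitrary sites and without mixing conditions. For Gaussian scale mixtures, which include the Matérn, Cauchy and powered exponential models, it gives the parametric rate up to logarithms under increasing domain, mixed and pure infill asymptotics alike. Anisotropic mixtures are covered too. For Gaussian fields and a class of covariance parameters, the nonparametric likelihood ratio is shown to obey Wilks' theorem, with no rescaling and no loss of efficiency. Over all isotropic covariances with a nugget in dimension $d\ge2$, the estimator is minimax up to logarithms.

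## 1. Introduction

Much of the appeal of the frequency domain in spatial statistics is that it lets one study a covariance function without a parametric model. Methods for irregularly spaced data have been developed by Hall and Patil [7], Fuentes [5], Matsuda and Yajima [14] and Subba Rao [25], among others. Bandyopadhyay, Lahiri and Nordman [2] (below, [BLN]) sought a nonparametric likelihood that obeys Wilks' theorem across spatial asymptotic structures. They built an empirical likelihood from periodogram ordinates, later extended in [28]. To make the ordinates nearly independent they keep only a sparse grid of frequencies, which raises the order of the variance [25]. Their theory also needs i.i.d. sites, a mixing field and an expanding region.

There is another natural nonparametric likelihood. Suppose that a zero mean field is observed at $s_1,\dots,s_n\in\mathbb R^d$ and that we want its variogram. Many of the standard covariance models have the form
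$$\sigma(h)=\int_{[0,\infty]}e^{-\omega^2\|h\|^2}F(d\omega),\tag{1.1}$$
where an atom at $\infty$ is a nugget. Rather than choose among these models, one can treat the measure $F$ as the parameter and maximize the exact Gaussian likelihood. The fitted variogram is valid by construction, and no smoothing is needed.

Maximizing over all mixing measures goes back to Kiefer and Wolfowitz [10]. For spatial covariances, Shapiro and Botha [19] fitted spectral mixtures by least squares, and spline versions were given in [4, 8, 9]. Wang and Ghosh [30] proved consistency of a sieve likelihood estimator for (1.1), under increasing domain asymptotics with eigenvalues bounded above and below. Closest to this paper, Siriwardana, Song, Bao and Berg [23] maximize over all measures and show that a maximizer exists and can be taken with finite support. We know of no rate or limit law for this estimator. Even for parametric models, likelihood theory is usually developed separately for increasing domains [13] and fixed domains [11, 22, 32].

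Several things stand in the way of such a theory. First, there is only one observation, a vector of length $n$. Second, the candidate covariance matrices have no common eigenbasis, and the likelihood depends on their inverses. Third, under infill their condition numbers diverge, and some of their features cannot be estimated. Finally, the maximizer typically lies on the boundary of the model, so the usual score equations fail.

Let $D$ be the sum of the squared logarithms of the $n$ relative eigenvalues of two covariance matrices. In a regular parametric model the fitted matrix $\hat\Sigma$ and the true matrix $\Sigma_0$ have $D=O_p(1)$. For the class (1.1) we prove
$$D(\hat\Sigma,\Sigma_0)=O_p(\log^6n).\tag{1.2}$$
The only demands on the design are that ratios of intersite distances, and the condition number of $\Sigma_0$, grow at most polynomially. For the class of all isotropic covariances with a nugget, the order is $n^{2/(d+1)}$ up to logarithms, and this is optimal. Both results allow non-Gaussian linear fields.

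For Gaussian fields we also prove that the nonparametric likelihood ratio satisfies
$$-2\log\mathcal R_n(\theta_0)\xrightarrow{d}\chi^2_p\tag{1.3}$$
for the innovation variance and for parameters defined by fitting a covariance model. Two features distinguish (1.3) from the results of [BLN]:

(i) one calibration serves all asymptotic structures, pure infill included;

(ii) when the fitted model is correct, the statistic is asymptotically equivalent to the parametric score statistic.

The results do not contain those of [BLN]. They restrict the shape of the covariance, and (1.3) is not proved for non-Gaussian fields or for the variogram at a fixed lag. The powers of $\log n$ are not optimized, and computation is not addressed.

Section 2 describes the designs and the loss. Section 3 gives the method and examples, and Section 4 the conditions. The main results are in Section 5 and their proofs in Section 6.

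## 2. Preliminaries

### 2.1. Spatial sampling design

The sites are any $n\ge3$ distinct points of $\mathbb R^d$, and they may change with $n$. Let $r_{ij}=\|s_i-s_j\|$, with extreme values $r_{\min}$ and $r_{\max}$ over $i\ne j$. The data vector $Z$ has mean zero and covariance matrix $\Sigma_0$.

Two results use the *stochastic design* $s_i=\lambda_nX_i$, as in [BLN]. Here the $X_i$ are i.i.d., independent of the field, with a bounded density $f$ of bounded support. If $\lambda_n\to\infty$, one has pure increasing domain (PID) asymptotics when $n\asymp\lambda_n^d$ and mixed increasing domain (MID) asymptotics when $n\gg\lambda_n^d$. A fixed $\lambda_n$ gives pure infill.

In every case a union bound gives $r_{\max}/r_{\min}\le Cn^3$ with probability at least $1-C/n$. The density of $X_1-X_2$ is bounded and continuous, and equals $\int f^2>0$ at the origin.

### 2.2. The Fisher–Rao loss

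Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\preceq$ for the positive semidefinite order. For positive definite matrices, put
$$D(\Sigma_1,\Sigma_2)=\sum_{i=1}^n\log^2\mu_i,$$
where the $\mu_i$ are the eigenvalues of $\Sigma_2^{-1}\Sigma_1$. Then $\sqrt D$ is a metric [3, Chapter 6], proportional to the Fisher–Rao distance between the Gaussian laws. On a space of linear combinations of the data with codimension at most $D/\epsilon^2$, the two matrices give variances that agree within a factor $e^{\epsilon}$.

## 3. The nonparametric likelihood method

### 3.1. Description of the method

Let $\mathcal A$ be a compact set of $n\times n$ correlation matrices. For a finite measure $F$ on $\mathcal A$, put $\Sigma(F)=\int A\,F(dA)$. Fix $0<a<b$ and a matrix $\Sigma_*\succeq aI$, equal to $aI$ unless stated otherwise. The model is
$$\mathcal M=\{\Sigma(F):F(\mathcal A)\le b,\ \Sigma(F)\succeq\Sigma_*\}.$$
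It is compact and convex, and we assume it is nonempty. The estimator $\hat\Sigma$ is any maximizer over $\mathcal M$ of
$$\ell(\Sigma)=-\tfrac12\big(Z'\Sigma^{-1}Z+\log\det\Sigma\big).$$
If $\theta\in\mathbb R^p$ is defined by an equation $T_\theta(\Sigma)=0$, its likelihood ratio is
$$\mathcal R_n(\theta)=\sup\big\{e^{\ell(\Sigma)-\ell(\hat\Sigma)}:\Sigma\in\mathcal M,\ T_\theta(\Sigma)=0\big\}.$$

### 3.2. Examples of spectral kernels

In each example, $\mathcal A$ consists of the matrices $A_\omega=(\rho(\omega(s_i-s_j)))_{i,j}$ for $0\le\omega<\infty$, together with $A_\infty=I$. We regard $F$ as a measure on the index set.

**Example 1** (Gaussian scale mixtures). Take $\rho(x)=e^{-\|x\|^2}$. The mixtures (1.1) include every continuous isotropic covariance that is valid in all dimensions [18].

**Example 2** (Anisotropic spectral mixtures). Take $\rho(x)=e^{-x'Bx}\cos(\zeta'x)$, as in [31]. Mix also over $(B,\zeta)$ in a fixed compact set on which $B$ is positive definite. This allows hole effects and a different anisotropy at each scale.

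**Example 3** (All isotropic covariances). For $d\ge2$, let $\rho(x)=\Omega(\|x\|)$ be the characteristic function of the uniform law on the unit sphere. The mixtures are all the continuous isotropic covariances on $\mathbb R^d$, plus a nugget [18].

In Examples 1 and 2, the risk bounds involve $a$ and $b$ only through $\log(b/a)$. These constants therefore serve as numerical safeguards and need no tuning.

### 3.3. Examples of parameters

**Example 4** (Innovation variance). Let $\theta=n^{-1}\log\det\Sigma$. Then $e^\theta$ is the geometric mean of the variances of the successive linear prediction errors, in any ordering of the sites. It is the analog of the innovation variance of a time series.

**Example 5** (Covariance model fitting). Given a parametric family $\Sigma_\theta$, let
$$T_{\theta,j}(\Sigma)=\tfrac12\operatorname{tr}\big[(\Sigma_\theta^{-1}-\Sigma^{-1})\,\partial_j\Sigma_\theta\big],\qquad j=1,\dots,p.\tag{3.1}$$
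The equation $T_\theta(\Sigma)=0$ is the first order condition for minimizing $\mathrm{KL}\{N(0,\Sigma_\theta)\,\|\,N(0,\Sigma)\}$. It holds at the true parameter if the family is correct, and it remains meaningful otherwise. For $\Sigma_\theta=\theta I$ it gives $\theta=n/\operatorname{tr}\Sigma^{-1}$, the harmonic mean of the leave-one-out prediction variances.

## 4. Regularity conditions

### 4.1. Notation

Put
$$u=\log(nb/a),\qquad L=u+\log(r_{\max}/r_{\min}),\qquad \kappa=b/\lambda_{\min}(\Sigma_0).$$
Let $g=\Sigma_0^{-1/2}Z$ and $Q(H)=g'Hg-\operatorname{tr}H$. Write $\bar M=\Sigma_0^{-1/2}M\Sigma_0^{-1/2}$. Let $\Lambda_n$ be the smallest number with $\Sigma_0\preceq\Lambda_n\Sigma_*$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or on the sites.

### 4.2. Conditions

**(C.1)** We have $\Sigma_0\succeq aI$, and the diagonal entries of $\Sigma_0$ are at most $b$. For a constant $\beta$, all symmetric $H$ and all $x\ge1$,
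$$P\big\{|Q(H)|>\beta(\sqrt x\,\|H\|_F+x\|H\|)\big\}\le2e^{-x}.$$

**(C.2)** For a constant $C_0$, there is a subset of $\mathcal A$ with at most $e^{C_0u}$ elements that comes within Frobenius distance $C_0e^{-6u}$ of every element of $\mathcal A$.

**(C.3)** $\mathcal A$ is a union of $K$ sets, each lying within Frobenius distance $K/(16u\kappa)$ of an affine space of dimension less than $J$. Put $\mathcal K=KJ$.

**(C.4)** The map $T=T_{\theta_0}$ is continuous and $T(\Sigma_0)=0$. There are symmetric matrices $\Psi_1,\dots,\Psi_p$, with $\mathcal I=(\frac12\operatorname{tr}\bar\Psi_j\bar\Psi_k)_{j,k}$ nonsingular, and numbers $\delta_n>0$ such that:

1. $\Sigma_0+\sum_jz_j\Psi_j\in\mathcal M$ whenever $z'\mathcal Iz\le\delta_n^{-2}$;
2. $\sup_{\Sigma\in\mathcal M}\|\mathcal I^{-1/2}\{T(\Sigma)-\tau(\Sigma)\}\|\to0$, where $\tau_j(\Sigma)=\frac12\operatorname{tr}[(\Sigma_0^{-1}-\Sigma^{-1})\Psi_j]$;
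3. $\delta_n\Lambda_n^2u^5\mathcal K^2\to0$.

The tail bound in (C.1) is the Hanson–Wright inequality. It holds for every Gaussian field, however strong the dependence. It also holds when $Z$ is a linear transform of independent, standardized, uniformly sub-Gaussian variables [17]. Conditions (C.2) and (C.3) measure the size of the kernel family, and in the examples they hold for every design.

**Proposition 4.1.** *Under (C.1), conditions (C.2) and (C.3) hold for arbitrary sites, with $\mathcal K$ of order*

- *$Lu$ in Example 1;*
- *$Lu^{d(d+3)/2}$ in Example 2;*
- *$\min\{L(n\kappa)^{2/(d+1)},\,u(n\kappa)^{2/3}\}$ in Example 3.*

In the examples, $\mathcal K$ will always denote these values.

Condition (C.4) is used only for estimating equations. Part 1 says that the truth can move $1/\delta_n$ standard errors in the directions $\Psi_j$ without leaving the model. Part 2 is an identity for (3.1) with $\Psi_j=\partial_j\Sigma_{\theta_0}$.

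For instance, take $\Sigma_\theta=\theta I$ in Example 1, with $a,b$ fixed, a true nugget of at least $2a$ and a true variance of at most $b-a$. Then $\mathcal I\ge n/(2b^2)$, so one may take $\delta_n=Cn^{-1/2}$. Part 3 holds if $L=O(\log n)$ and $\|\Sigma_0\|=O(n^{c})$ for some $c<1/4$. The Matérn family is treated in Corollary 5.4.

## 5. Main results

### 5.1. A likelihood inequality for arbitrary designs

**Theorem 5.1.** *Suppose that (C.1)–(C.3) hold. With probability at least $1-e^{-u\mathcal K}$,*
$$\ell(\Sigma)-\ell(\Sigma_0)\le Cu^3\mathcal K-\frac{D(\Sigma,\Sigma_0)}{96u}\qquad\text{for all }\Sigma\in\mathcal M,\tag{5.1}$$
*where $C$ depends only on $\beta$ and $C_0$. If $\Sigma_0\in\mathcal M$, then on this event*
$$D(\hat\Sigma,\Sigma_0)\le Cu^4\mathcal K.$$

With Proposition 4.1 this gives (1.2). Since (5.1) is uniform, the same bound holds for the maximizer over any submodel that contains the truth.

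**Remark 5.1.** Example 1 needs no nugget. Diagonal dominance gives $A_\omega\succeq I/2$ for $\omega\ge\sqrt{\log(2n)}/r_{\min}$. So $\lambda_{\min}(\Sigma(F))$ is at least a power of $1/n$ whenever $r_{\min}$ is, provided that the tail of $F$ is bounded below by a power. This covers noiseless Matérn fields under pure infill.

### 5.2. Asymptotic distribution of the likelihood ratio statistic

The first result needs no condition on $\Sigma_0$ beyond membership in the model.

**Theorem 5.2.** *In Example 1 or 2, let $Z$ be Gaussian with $\Sigma_0\in\mathcal M$, and suppose that $u^3\mathcal K=o(\sqrt n)$. Let $\theta$ be the parameter of Example 4, and take all maxima over the cone $\{c\Sigma:c>0,\ \Sigma\in\mathcal M\}$. Then*
$$-2\log\mathcal R_n(\theta_0)\xrightarrow{d}\chi_1^2,\qquad\sqrt n(\hat\theta-\theta_0)\xrightarrow{d}N(0,2).$$

The variance 2 is the Cramér–Rao bound when $\Sigma_0$ is known up to scale. The next result treats estimating equations, with $p$ fixed.

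**Theorem 5.3.** *In Example 1 or 2, let $Z$ be Gaussian and suppose that (C.4) holds. Let $U=\mathcal I^{-1/2}(\frac12Q(\bar\Psi_j))_{j\le p}$. Then*
$$\mathcal I^{-1/2}T(\hat\Sigma)=U+o_p(1),\qquad-2\log\mathcal R_n(\theta_0)=\|U\|^2+o_p(1)\xrightarrow{d}\chi_p^2.$$

Here $U$ is the standardized score at $z=0$ of the $p$-parameter model $\Sigma_0+\sum z_j\Psi_j$. In that model the Cramér–Rao bound for $\tau$ is $\mathcal I$. The nonparametric estimator attains this bound asymptotically.

The Matérn covariance with variance $\sigma^2$, inverse range $\alpha$ and smoothness $\nu$ has the form (1.1), with
$$F_\theta(d\omega)=\frac{2\sigma^2(\alpha/2)^{2\nu}}{\Gamma(\nu)}\,\omega^{-2\nu-1}e^{-\alpha^2/(4\omega^2)}\,d\omega.$$
Let $\theta$ consist of any of the three parameters, the others being held fixed.

**Corollary 5.4.** *In Example 1, let $Z$ be Gaussian and let all intersite distances lie in $[n^{-C_1},n^{C_1}]$. Fix $\theta_0$, and take $b=n$, $\Sigma_*=\Sigma_{\theta_0}/\log n$ and $a=\lambda_{\min}(\Sigma_*)$. Suppose that $\Sigma_0=\Sigma(F_0)$, where $F_0$ may vary with $n$ and*
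$$C_1^{-1}F_{\theta_0}\le F_0\le C_1F_{\theta_0},\qquad T_{\theta_0}(\Sigma_0)=0.$$
*Let $\iota_n$ be the smallest eigenvalue of the Fisher information of the Matérn model at $\theta_0$. If $\iota_n/\log^{24}n\to\infty$, the conclusions of Theorem 5.3 hold.*

Thus the asymptotic structure matters only through the growth of the parametric information. When the variance alone is fitted, $\iota_n=n/(2\sigma^4)$ for every design.

### 5.3. The variogram and the full isotropic class

Let $\gamma_\Sigma(i,j)=\frac12(\Sigma_{ii}+\Sigma_{jj})-\Sigma_{ij}$ be the semivariogram at lag $s_i-s_j$. Fix $R>0$, and let $\mathcal E$ be the set of pairs with $r_{ij}\le R$.

**Theorem 5.5.** *Consider Example 1 under PID or MID, with $d\le3$, $b$ fixed and $a=n^{-C_1}$. Suppose that, with probability tending to one over the sites, $\Sigma_0\in\mathcal M$ and (C.1) holds. Then*
$$\frac1{|\mathcal E|}\sum_{e\in\mathcal E}|\gamma_{\hat\Sigma}(e)-\gamma_{\Sigma_0}(e)|=O_p\big(\lambda_n^{-d/2}\log^3n\big).$$

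Apart from the logarithm, this is the usual parametric rate, the inverse square root of the volume. It holds even under long range dependence.

The last result drops all shape restrictions except isotropy. Let $\mathcal F$ be the set of measures on $[0,\infty]$ with total mass at most $b$ and $F(\{\infty\})\ge a$.

**Theorem 5.6.** *Consider Example 3 with $a<b$ fixed, a Gaussian field and the stochastic design with any $\lambda_n$. For all large $n$,*
$$cn^{2/(d+1)}\le\inf_{\check\Sigma}\sup_{F\in\mathcal F}E\,D(\check\Sigma,\Sigma(F))\le\sup_{F\in\mathcal F}E\,D(\hat\Sigma,\Sigma(F))\le Cn^{2/(d+1)}\log^5n,$$
*where the infimum is over all estimators.*

For $d=2$, Proposition 4.1 shows that the upper bound holds for every deterministic configuration of sites, with no restriction on their spacing.

## 6. Proofs of the results

### 6.1. Notation and lemmas

Several devices below have earlier sources. Lemma 6.2 combines Maurey's sampling argument [16], its stratified and polynomial refinements [12, 21], and moment matching for mixtures [6]. Mixing a candidate with the truth is used for independent data in [20, 27]. The proof of Theorem 5.3 follows the profile likelihood argument of [15], and (3.1) is suggested by the duality of covariance and precision coordinates [1]. The main new step is Lemma 6.4, which carries a bound for the inverse of a sparse mixture over to all mixtures.

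Throughout, put
$$\varepsilon=\frac1{8u},\qquad t=1-\varepsilon,\qquad\eta=e^{-7u},\qquad r=\lceil40u\rceil,\qquad m=2r\mathcal K.$$
Note that $u\ge1$ and $n\kappa\le e^u$. Let $\mathcal S$ be the set of matrices $\varepsilon I+t\bar\Sigma(G)$, where $G$ has at most $m$ atoms and mass at most $b$. Its elements lie between $\varepsilon I$ and $e^uI$. Lemmas 6.2–6.4 assume (C.1)–(C.3).

**Lemma 6.1.** *For $e^{-u}\le\mu\le e^u$ and $h=(\varepsilon+t\mu)^{-1}-1$,*
$$\varphi(\mu):=\frac{1-\mu}{\varepsilon+t\mu}+\log\mu\ge\frac{\varepsilon h^2}{32}+\frac{\log^2\mu}{48u}.$$

*Proof.* If $\mu<\varepsilon$, then $\varphi(\mu)\ge t/(2\varepsilon)-u\ge2u$. The right side is at most $u$, because $|h|\le1/\varepsilon$.

Now let $\mu\ge\varepsilon$. We have $\varphi(1)=0$ and
$$\varphi'(\mu)=\frac{(\mu-1)(t^2\mu-\varepsilon^2)}{\mu(\varepsilon+t\mu)^2}.$$
Here $t^2\mu-\varepsilon^2\ge\mu/2$ and $\varepsilon+t\mu\le2\mu$. Integrating from 1 gives $8\varphi(\mu)\ge k:=1/\mu-1+\log\mu$.

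With $z=1/\mu-1$, we have $k=\int_0^zy(1+y)^{-1}dy\ge\varepsilon z^2/2$ and $|h|\le|z|$. With $y=\log\mu$, we have $k=e^{-y}-1+y\ge y^2/(2+|y|)\ge y^2/(3u)$. Average the two bounds. ∎

**Lemma 6.2.** *Let $\Sigma\in\mathcal M$ and $S=\varepsilon I+t\bar\Sigma$. There is a random $S_1\in\mathcal S$ with*
$$ES_1=S,\qquad E\|S_1-S\|_F^2\le K\varepsilon^3,\qquad P(S/2\preceq S_1\preceq2S)\ge1-2e^{-4u}.$$

*Proof.* By Carathéodory's theorem, $\Sigma=\Sigma(F)$ with $F$ finitely supported and of mass at most $b$. Write $F=\sum_jF_j$, where $F_j$ lives on the $j$th set of (C.3) and has mass $p_j$. Discard the terms with $p_j=0$.

Let $\Pi_j$ be the orthogonal projection onto the $j$th affine space. Consider the measures $G$ on the support of $F_j$ with mass $p_j$ and $\int\Pi_jA\,dG=\int\Pi_jA\,dF_j$. They form a polytope cut out by at most $J$ independent linear equations, so its vertices have at most $J$ atoms. Since $F_j$ is an average of vertices, there is a random vertex $G_j$ with $EG_j=F_j$. By (C.3),
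$$\|\Sigma(G_j)-\Sigma(F_j)\|_F\le p_jK\varepsilon/\kappa.$$

Put $n_j=r\lceil Kp_j/b\rceil$, so that $\sum n_j\le2rK$. For each $j$ take $n_j$ copies of $Y_j=t\bar\Sigma(G_j)/n_j$, all independent. Let $S_1$ be $\varepsilon I$ plus the sum of all the copies. Then $S_1\in\mathcal S$, $ES_1=S$ and $\|Y_j-EY_j\|_F\le\varepsilon/r$. Hence
$$E\|S_1-S\|_F^2\le2K\varepsilon^2/r\le K\varepsilon^3.$$

Also $0\preceq Y_j\preceq EY_j+\varepsilon I/r\preceq S/r$. Regard $\varepsilon I$ as $r$ further summands equal to $\varepsilon I/r$. The matrix Chernoff inequality [26, Theorem 1.1] gives the following: if independent matrices lie between $0$ and $I/r$ and their sum has mean $I$, then the sum lies between $I/2$ and $2I$ with probability at least $1-2ne^{-r/8}$. Apply it after conjugating by $S^{-1/2}$. ∎

For $S_1,S_2\in\mathcal S$, define the positive semidefinite matrix
$$W=(S_1^{-1}-S_2^{-1})S_1(S_1^{-1}-S_2^{-1})=S_1^{-1}-2S_2^{-1}+S_2^{-1}S_1S_2^{-1}.\tag{6.1}$$

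**Lemma 6.3.** *Let $x=Cmu$ with $C$ large. With probability at least $1-e^{-u\mathcal K}$, for all $S_1,S_2\in\mathcal S$ and for both $H=S_1^{-1}-I$ and $H=W$,*
$$|Q(H)|\le C(\sqrt x\,\|H\|_F+x\|H\|+x).$$

*Proof.* Move each atom to the subset in (C.2), and round each weight down to a multiple of $b\eta/m$. This moves an element of $\mathcal S$ by at most $Ce^{-5u}$ in Frobenius norm. It leaves at most $e^{C_0um}(2e/\eta)^m$ possible matrices.

Apply (C.1) and a union bound to $I$ and to all $H$ formed from these matrices. In particular, $\|g\|^2\le C(n+x)$. By (6.1), $H$ is a Lipschitz function of $(S_1,S_2)$, with constant at most $Ce^u\varepsilon^{-3}\le Ce^{4u}$. So rounding changes $H$ by at most $C/n$, and changes $Q(H)$ by at most $C(\|g\|^2+n)/n\le Cx$. ∎

**Lemma 6.4.** *On the event of Lemma 6.3, for every $\Sigma\in\mathcal M$, with $S=\varepsilon I+t\bar\Sigma$,*
$$-Q(S^{-1}-I)\le\frac{\varepsilon}{64}\|S^{-1}-I\|_F^2+Cu^3\mathcal K.$$

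*Proof.* Hold $g$ fixed. Let $S_1,S_2$ be independent copies from Lemma 6.2, and let $E$ average over them. For a fixed vector $v$,
$$E\big[(S_1^{-1}g-v)'S_1(S_1^{-1}g-v)\big]=Eg'S_1^{-1}g-2g'v+v'Sv\ge Eg'S_1^{-1}g-g'S^{-1}g.$$
Take $v=S_2^{-1}g$ and average over $S_2$. The left side becomes $Eg'Wg$. By convexity, $E\operatorname{tr}S_1^{-1}\ge\operatorname{tr}S^{-1}$. Therefore
$$-Q(S^{-1}-I)\le-EQ(S_1^{-1}-I)+Eg'Wg.\tag{6.2}$$

For the first term, use $\|S_1^{-1}-I\|\le1/\varepsilon$ and $\|S_1^{-1}-S^{-1}\|_F\le\varepsilon^{-2}\|S_1-S\|_F$. Lemmas 6.2 and 6.3 give
$$E|Q(S_1^{-1}-I)|\le\frac\varepsilon{128}E\|S_1^{-1}-I\|_F^2+\frac{Cx}\varepsilon\le\frac\varepsilon{64}\|S^{-1}-I\|_F^2+K+\frac{Cx}\varepsilon.$$

For the second term, $\|W\|_F^2\le\|W\|\operatorname{tr}W$, so Lemma 6.3 gives $g'Wg\le2\operatorname{tr}W+Cx(\|W\|+1)$. Moreover,
$$E\operatorname{tr}W=E\|S_1^{-1/2}(S_2-S_1)S_2^{-1}\|_F^2\le\varepsilon^{-3}E\|S_1-S_2\|_F^2\le2K.$$
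With probability at least $1-4e^{-4u}$ we have $S_1\preceq4S_2$, and then (6.1) gives $\|W\|\le5/\varepsilon$. In all cases $\|W\|\le2e^u/\varepsilon^2$. Hence $E\|W\|\le C/\varepsilon$.

Insert these bounds in (6.2), and note that $x/\varepsilon\le Cu^3\mathcal K$. ∎

**Lemma 6.5.** *Let $D=D(\Sigma_1,\Sigma_2)$, and let $M$ be any matrix with $n$ columns. Then*
$$\|\Sigma_1-\Sigma_2\|_F\le\sqrt D\max_i\|\Sigma_i\|,\qquad\sum_e\big|[M(\Sigma_1-\Sigma_2)M']_{ee}\big|\le\sqrt D\max_i\|M\Sigma_iM'\|_F.$$

*Proof.* Write $\Sigma_1=VV'$ and $\Sigma_2=Ve^NV'$, with $N$ diagonal and $\|N\|_F^2=D$. Put $V_s=Ve^{sN/2}$. Then
$$\Sigma_2-\Sigma_1=\int_0^1V_sNV_s'\,ds,\qquad V_sV_s'\preceq(1-s)\Sigma_1+s\Sigma_2.$$
The first bound follows. For the second, let $O$ be a diagonal matrix of signs and put $Y=MV_s$. Then
$$|\operatorname{tr}(OYNY')|\le\sqrt D\,\|Y'OY\|_F\le\sqrt D\,\|YY'\|_F.$$
Now integrate over $s$, using that the Frobenius norm is increasing on positive semidefinite matrices. ∎

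### 6.2. Proofs of the main results

**Proof of Proposition 4.1.** In Example 3 we use the classical bound [24, Chapter VIII]
$$|\Omega^{(j)}(y)|\le C_j(1+y)^{-(d-1)/2},\qquad j\ge0.\tag{6.3}$$
So in all three examples $|\rho(y)|+\|\nabla\rho(y)\|\le C(1+\|y\|)^{-1/2}$. For a unit vector $v$ and $0<y<y'$, it follows that
$$|\rho(yv)-\rho(y'v)|^2\le C(1+y)^{-1}\min(1,y'-y)\le C\log(y'/y).$$

Let $[y]$ be the point of $[\eta,\eta^{-2}]$ nearest to $y$. Replacing $y$ by $[y]$ changes $\rho(yv)$ by at most $C\eta$. The function $V(\omega)=\sum_{i\ne j}\log([\omega r_{ij}]/\eta)$ is nondecreasing, with values in $[0,21n^2u]$. Each of its terms is nondecreasing, so
$$\|A_\omega-A_{\omega'}\|_F^2\le Cn^2\eta^2+C|V(\omega)-V(\omega')|.\tag{6.4}$$
Cutting the range of $V$ into intervals of length $\eta^2$ gives (C.2). In Example 2 we also take an $\eta$-net of the values of $(B,\zeta)$, in which $\rho$ is uniformly Lipschitz.

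We turn to (C.3). Since $u\kappa n\eta\le1$, a distance $Cn\eta$ is admissible once $K$ exceeds a constant. For $\omega\le\eta/r_{\max}$, the matrix $A_\omega$ is within $Cn\eta$ of the matrix of ones. For $\omega\ge\eta^{-2}/r_{\min}$, it is within $Cn\eta$ of $I$. The middle range has logarithmic length at most $21L$.

*Examples 1 and 2.* Cut the middle range into $O(L)$ intervals $[\omega_0,2\omega_0]$. An entry whose lag $h$ has $\omega_0\|h\|\ge C\sqrt u$ is at most $\eta$ in absolute value. Every other entry equals $\operatorname{Re}e^z$, where $z=-h'(\omega^2B)h+i(\omega\zeta)'h$ and $|z|\le Cu$.

A Taylor polynomial of degree $O(u)$ approximates $e^z$ within $\eta$. It is a polynomial in the $d(d+3)/2$ coordinates of $(\omega^2B,\omega\zeta)$, or in $\omega^2$ alone in Example 1. This gives the stated $\mathcal K$, with every piece within $Cn\eta$ of its affine space.

*Example 3.* Cut the middle range into $K-2$ intervals of logarithmic length $w\le CL/K\le1$. On one interval, $\omega r_{ij}$ ranges over a subset of some $[y_0,(1+2w)y_0]$. If $2wy_0\le1$, replace $\Omega$ by its Taylor polynomial of degree $d-1$ at $y_0$. Otherwise replace it by zero.

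By (6.3), the error is at most $Cw^{(d-1)/2}$ in both cases. So (C.3) holds with $J=d+1$ if $Cn(L/K)^{(d-1)/2}\le K/(16u\kappa)$. Since $u\le L$, the choice $K=\lceil CL(n\kappa)^{2/(d+1)}\rceil$ suffices.

Alternatively, cut the range of $V$ into $K$ equal parts and take $J=1$. By (6.4) it is enough that $Cn^2u/K\le K^2/(u\kappa)^2$. This holds for $K=\lceil Cu(n\kappa)^{2/3}\rceil$. ∎

**Proof of Theorem 5.1.** Let $\Sigma\in\mathcal M$. The eigenvalues $\mu_i$ of $\bar\Sigma$ lie in $[e^{-u},e^u]$. Put $S=\varepsilon I+t\bar\Sigma$ and $H=S^{-1}-I$. Convexity of the inverse gives $H\preceq t(\bar\Sigma^{-1}-I)$. Therefore
$$2t\{\ell(\Sigma_0)-\ell(\Sigma)\}\ge g'Hg+t\log\det\bar\Sigma=Q(H)+t\sum_i\varphi(\mu_i).$$
By Lemmas 6.1 and 6.4, the right side is at least
$$\Big(\frac{t\varepsilon}{32}-\frac\varepsilon{64}\Big)\|H\|_F^2+\frac{tD(\Sigma,\Sigma_0)}{48u}-Cu^3\mathcal K.$$
Since $t\ge1/2$, this proves (5.1). If $\Sigma_0\in\mathcal M$, then $\ell(\hat\Sigma)\ge\ell(\Sigma_0)$, which gives the last assertion. ∎

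**Proof of Theorem 5.2.** Let $q$ be the minimum of $Z'\Sigma^{-1}Z$ over the members of the cone with determinant $\det\Sigma_0$. Each such member is a matrix in $\mathcal M$ multiplied by a factor in $[e^{-u},e^u]$. It therefore belongs to the model with constants $ae^{-u}$ and $be^u$, in which $u$ is replaced by $3u$.

Theorem 5.1 for that model gives, with probability tending to one,
$$\|g\|^2-Cu^3\mathcal K\le q\le\|g\|^2.$$
Thus $(q-n)/\sqrt{2n}\to N(0,1)$ in distribution. The minimum of $-2\ell$ at a given $\theta$ is $n\theta+e^{\theta_0-\theta}q$. Hence
$$\hat\theta-\theta_0=\log(q/n),\qquad-2\log\mathcal R_n(\theta_0)=q-n-n\log(q/n).$$
A Taylor expansion completes the proof. ∎

**Proof of Theorem 5.3.** After a linear change of coordinates, assume that $\mathcal I$ is the identity. Write $\Psi_z=\sum z_j\Psi_j$. Then $\|\bar\Psi_z\|_F^2=2\|z\|^2$. Part 1 of (C.4) gives $\Sigma_0\in\mathcal M$ and $\|\bar\Psi_z\|\le\delta_n\|z\|$. Diagonalizing $\bar\Psi_z$ and applying Lindeberg's theorem shows that $U\to N(0,I_p)$ in distribution.

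In this proof, $H=H(\Sigma)=\bar\Sigma^{-1}-I$. On $\mathcal M$ we have $\|I+H\|\le\Lambda_n$ and $\tau_j(\Sigma)=-\frac12\operatorname{tr}(H\bar\Psi_j)$.

*Step 1: uniform bounds.* In Examples 1 and 2, each piece of $\mathcal A$ is within $Cn\eta$ of its affine space. Take one vertex $G_j$ for each piece, as in Lemma 6.2, and round as in Lemma 6.3. This gives a net for $\mathcal M$ of radius $Cbe^{-6u}$ and size $e^{Cu\mathcal K}$. By doubling the radius, the net may be taken inside $\mathcal M$.

Passing to the net changes $H$, $H^2$ and $\bar\Psi_jH/\delta_n$ by at most $C/n$ in Frobenius norm. Also, $Q$ depends only on the symmetric part of its argument. The union bound of Lemma 6.3 therefore gives, with probability tending to one,
$$|Q(H)|+\|Hg\|^2+\max_j|Q(\bar\Psi_jH)|/\delta_n\le Cu\mathcal K(1+\|H\|_F^2)\tag{6.5}$$
for all $\Sigma\in\mathcal M$. We work on the event where (5.1) and (6.5) hold.

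*Step 2: a path inside the model.* Take any $\Sigma\in\mathcal M$ with $\ell(\Sigma)\ge\ell(\Sigma_0)$. Since $|1/\mu-1|\le\max(1,1/\mu)|\log\mu|$, (5.1) gives
$$\|H\|_F\le h_n:=C\Lambda_nu^2\sqrt{\mathcal K}.$$
By part 3 of (C.4), both $\delta_n\Lambda_nh_n$ and $\delta_nu\mathcal Kh_n^2$ tend to zero.

Fix $R_0>2$ and put $\gamma=R_0\delta_n$. For $\|z\|\le R_0$, define
$$\Sigma^z=(1-\gamma)\Sigma+\gamma(\Sigma_0+\Psi_z/\gamma).$$
For large $n$ this lies in $\mathcal M$, by convexity and part 1 of (C.4). We claim that, uniformly in $\Sigma$ and $z$,
$$\tau(\Sigma^z)=\tau(\Sigma)+z+o(1),\tag{6.6}$$
$$\ell(\Sigma^z)\ge\ell(\Sigma)+z'\{U-\tau(\Sigma)\}-\tfrac12\|z\|^2-o(1).\tag{6.7}$$

First let $z=0$. Then $H(\Sigma^0)-H=-\gamma\{I+H(\Sigma^0)\}H$, whose Frobenius norm is at most $\gamma\Lambda_nh_n=o(1)$. Convexity of the inverse and $\log\det(I+\gamma H)\le\gamma\operatorname{tr}H$ give
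$$\ell(\Sigma^0)\ge\ell(\Sigma)+\tfrac\gamma2Q(H)\ge\ell(\Sigma)-o(1).$$

Next let $H_s=H(\Sigma^{sz})$ for $0\le s\le1$. Its derivative is $\dot H_s=-(I+H_s)\bar\Psi_z(I+H_s)$, so
$$\|\dot H_s+\bar\Psi_z\|_F\le2R_0\delta_n\Lambda_n\|H_s\|_F.$$
Gronwall's inequality gives $\|H_s\|_F\le Ch_n$, and then $\|H_s-H+s\bar\Psi_z\|_F=o(1)$. This proves (6.6). Moreover,
$$\frac d{ds}\ell(\Sigma^{sz})=z'U-z'\tau(\Sigma^{sz})+Q(\bar\Psi_zH_s)+\tfrac12g'H_s\bar\Psi_zH_sg.$$
By (6.5), the last two terms are $O(\delta_nu\mathcal Kh_n^2)=o(1)$. Integrating and using (6.6) proves (6.7).

*Step 3: comparison of the maxima.* Apply (6.7) to $\hat\Sigma$. Since $\ell(\hat\Sigma^z)\le\ell(\hat\Sigma)$ for all $\|z\|\le1$, we get $\tau(\hat\Sigma)=U+o(1)$. With part 2 of (C.4), this is the first assertion.

Now suppose that $\|U\|\le R_0-1$. Let $\tilde\Sigma$ maximize $\ell$ subject to $T=0$. Then $\ell(\tilde\Sigma)\ge\ell(\Sigma_0)$ and $\tau(\tilde\Sigma)=o(1)$. So (6.7) with $z=U$ gives
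$$\ell(\hat\Sigma)\ge\ell(\tilde\Sigma)+\tfrac12\|U\|^2-o(1).$$

For the reverse inequality, consider the continuous map $z\mapsto z-T(\hat\Sigma^z)$. By (6.6) it equals $-U+o(1)$, so it sends the ball of radius $R_0$ into itself. Brouwer's theorem gives a point $z=-U+o(1)$ with $T(\hat\Sigma^z)=0$. By (6.7),
$$\ell(\tilde\Sigma)\ge\ell(\hat\Sigma^z)\ge\ell(\hat\Sigma)-\tfrac12\|U\|^2-o(1).$$
Since $U$ is tight and $R_0$ is arbitrary, the theorem follows. ∎

**Proof of Corollary 5.4.** By Remark 5.1, $u$ and $L$ are of order $\log n$. Thus $\mathcal K=O(\log^2n)$. Also $\Lambda_n\le C_1\log n$.

Let $w(\omega)$ be the gradient at $\theta_0$ of the log density of $F_\theta$. Then $\|w\|\le C(1+\omega^{-2}+|\log\omega|)$, so $\|w\|$ has a finite exponential moment under $F_{\theta_0}$. Put
$$\Psi_j=\int A_\omega\,w_j\,1\{\|w\|\le C_2u\}\,dF_{\theta_0}.$$
For $C_2$ large, $\Psi_j-\partial_j\Sigma_{\theta_0}$ has trace norm at most $Cne^{-3u}=o(a)$. Hence $T-\tau\to0$ uniformly on $\mathcal M$.

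The quantity $\operatorname{tr}(P\Psi_zP\Psi_z)$ increases with $P\succeq0$, and $\Sigma_0^{-1}\succeq\Sigma_{\theta_0}^{-1}/C_1$. So $\lambda_{\min}(\mathcal I)\ge c\iota_n$ for large $n$. This proves part 2 of (C.4).

For $\|z\|\le c/u$, the matrix $\Sigma_0+\Psi_z$ has a mixing measure between $F_0/2$ and $3F_0/2$. It therefore belongs to $\mathcal M$ for large $n$. Thus part 1 holds with $\delta_n=Cu/\sqrt{\iota_n}$. The quantity in part 3 is $O(\iota_n^{-1/2}\log^{12}n)$, which tends to zero. ∎

**Proof of Theorem 5.5.** Let $M$ map $Z$ to its increments over the pairs in $\mathcal E$. Let $\Delta_{ee'}$ be the distance between the pairs $e$ and $e'$.

Each entry of $MA_\omega M'$ is a second difference of $\rho(\omega\,\cdot)$, and $\|y\|^2\|\nabla^2\rho(y)\|$ is bounded. So the entry is at most $CR^2/\Delta_{ee'}^2$ in absolute value when $\Delta_{ee'}\ge4R$, and at most 4 in any case. For all $\Sigma\in\mathcal M$, therefore,
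$$\|M\Sigma M'\|_F^2\le C\sum_{e,e'\in\mathcal E}(1+\Delta_{ee'})^{-4}.$$

Since $d<4$, disjoint pairs contribute $O(n^4\lambda_n^{-3d})$ to the expectation of this sum. Overlapping pairs contribute $O(n^3\lambda_n^{-2d}+n^2\lambda_n^{-d})$, which is of no larger order and also bounds the variance of $|\mathcal E|$.

Section 2.1 gives $E|\mathcal E|\asymp n^2\lambda_n^{-d}$, so $|\mathcal E|/E|\mathcal E|\to1$ in probability. Hence
$$\sup_{\Sigma\in\mathcal M}\|M\Sigma M'\|_F/|\mathcal E|=O_p(\lambda_n^{-d/2}).$$
Lemma 6.5 and (1.2) complete the proof. ∎

**Proof of Theorem 5.6.** The upper bound follows from Theorem 5.1, Proposition 4.1 and Section 2.1. Indeed, the exceptional events have probability $O(1/n)$, and $D\le nu^2$ always.

For the lower bound we may take $\lambda_n=1$, because $\mathcal F$ is invariant under rescaling.

*Step 1: a submodel.* Let $N=\lceil n^{2/(d+1)}\rceil$. Fix a smooth nonzero function $\psi\ge0$ supported in $(0,1)$. For $N\le j<2N$, put
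$$\phi_j(\xi)=c_0N^{-d}\psi(\|\xi\|/c_1-j),\qquad k_j(h)=\int e^{i\xi'h}\phi_j(\xi)\,d\xi.$$
The $k_j$ are real and orthogonal in $L^2(\mathbb R^d)$. They satisfy $|k_j|\le C/N$ and $\int k_j^2\asymp N^{-d-1}$. By Plancherel's theorem, $\int\|h\|^2k_j^2\le Cc_1^{-2}\int k_j^2$, with $C$ depending only on $\psi$ and $d$.

Choose $c_1$ so large that half of $\int k_j^2$ comes from a ball on which the density of $X_1-X_2$ is bounded below. Then choose $c_0$ so small that $\sum_jk_j(0)\le b-a$.

Let $P_j$ have entries $k_j(s_i-s_l)$ off the diagonal and zeros on it. For $\vartheta\in[0,1]^N$, put $\Sigma_\vartheta=bI+\sum\vartheta_jP_j$. This matrix has isotropic spectral density $\sum\vartheta_j\phi_j$ and a nugget of at least $a$, so it comes from $\mathcal F$.

The spectral density is at most $CN^{-d}e^{-\|\xi\|^2/(4N^2)}$. Hence $\Sigma_\vartheta\preceq bI+C(e^{-N^2r_{il}^2})_{i,l}$. Let $\mathcal G$ be the event that no site has four others within distance $\sqrt{\log n}/N$. Since $nN^{-d}\le n^{-1/3}$,
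$$P(\mathcal G^c)\le Cn\big(n^{-1/3}\log^{d/2}n\big)^4\to0.$$
On $\mathcal G$, bounding the row sums gives $\sup_\vartheta\|\Sigma_\vartheta\|\le C$.

*Step 2: the Gram matrix.* Let $\Gamma_{jl}=\operatorname{tr}(P_jP_l)$. By the choice of $c_1$, we have $E\operatorname{tr}\Gamma\asymp Nn^2N^{-d-1}\asymp N$.

Put $k(h,h')=\sum_jk_j(h)k_j(h')$. Then $\operatorname{tr}\Gamma^2=\sum_{e,e'}k(h_e,h_{e'})^2$, where $e,e'$ run over ordered pairs of distinct sites and $h_e$ is the lag of $e$.

If $e$ and $e'$ differ as sets, their lags have a joint density bounded by $\|f\|_\infty^2$. By orthogonality, these terms have total expectation at most $Cn^4\sum_j(\int k_j^2)^2\le CN$. The remaining terms total at most $C\operatorname{tr}\Gamma/N$, because $k(h,h)\le C/N$. Thus $E\operatorname{tr}\Gamma^2\le CN$.

For $y,s\ge0$ we have $y/(1+y)\ge2sy-s^2(y+y^2)$. Taking $s$ to be a small constant gives
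$$E\operatorname{tr}[\Gamma(I+\Gamma)^{-1}]\ge cN.\tag{6.8}$$

*Step 3: the Bayes risk.* Give $\vartheta$ the prior density $\prod_j2\sin^2(\pi\vartheta_j)$, whose information matrix is $4\pi^2I$. Given the sites, the Fisher information for $\vartheta$ is at most $\Gamma/(2a^2)$. The van Trees inequality [29] bounds the Bayes mean squared error matrix below by the inverse of the sum of the average Fisher information and the prior information. So, given the sites, every estimator $\check\vartheta$ satisfies
$$E\|\Sigma_{\check\vartheta}-\Sigma_\vartheta\|_F^2=E(\check\vartheta-\vartheta)'\Gamma(\check\vartheta-\vartheta)\ge c\operatorname{tr}[\Gamma(I+\Gamma)^{-1}].$$

Given an estimator $\check\Sigma$, let $\check\vartheta$ minimize $D(\check\Sigma,\Sigma_{\vartheta'})$ over $\vartheta'\in[0,1]^N$. On $\mathcal G$, the triangle inequality and Lemma 6.5 give
$$\|\Sigma_{\check\vartheta}-\Sigma_\vartheta\|_F^2\le CD(\check\Sigma,\Sigma_\vartheta).$$
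The trace in (6.8) is at most $N$, so restricting to $\mathcal G$ loses only $o(N)$. The Bayes risk is therefore at least $cN$. ∎
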